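# A converse to the ODE method for stability of skip-free Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ODE method shows that a Markov chain is positive recurrent when its fluid limit is stable. It gives no answer when the fluid limit is unstable, in which case the chain may or may not be positive recurrent.

We show that the ODE also governs the unstable case, provided that its vector field is $C^2$ and the noise is nondegenerate. To a field that is homogeneous of degree $-\beta$ we attach a convex function $\Lambda$, the growth rate of a weighted volume of approximate solutions. Every chain with this limiting field is positive recurrent if $\Lambda(1+\beta)<0$, and none is if $\Lambda(1+\beta)>0$. The zero of $\Lambda$ gives the critical moments of the return times and of the stationary law, and the best polynomial rate of convergence. These exponents therefore do not depend on the law or the covariance of the noise. The dimension is arbitrary, and no hyperbolicity or genericity is assumed of the flow.

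---

Fluid limits turn the stability of a Markov chain into a question about a deterministic system. The technique goes back to Malyshev and Menshikov (1979) and was developed for queueing networks by Dai (1995), Stolyar (1995) and Dai and Meyn (1995). Fort, Meyn, Moulines and Priouret (2008), hereafter FMMP, carried it over to chains on $\mathbb R^d$ of the form
$$\Phi_{k+1}=\Phi_k+\Delta(\Phi_k)+\epsilon_{k+1},$$
where $\{\epsilon_k\}$ is a martingale increment sequence and $\Delta$ is asymptotic to a homogeneous field $h$. They proved that the chain is polynomially ergodic if the ODE $\dot\mu=h(\mu)$ is stable.

The known converses require the fluid paths to diverge in a robust way [Meyn (1995), Dai (1996), Gamarnik and Hasenbein (2005), Jonckheere and Shneer (2014)]. Some restriction is needed. A network can be stable although its fluid model is not [Bramson (1999)], and its stability can depend on more than the mean service times [Dai, Hasenbein and Vande Vate (2004)]. For smooth fields, too, noise may push the process off a divergent solution. This effect has been analyzed for planar diffusions by Scheutzow (1993), Athreya, Kolba and Mattingly (2012) and Herzog and Mattingly (2015). The last of these finds the critical moment of the stationary law for complex polynomial drifts, and it is the same for every noise intensity. These works use the explicit form of the flow.

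This paper asks whether the ODE determines the stability of the chain for an arbitrary smooth field. Theorem 1.3 says that it does, apart from one borderline value of an exponent. At that value the answer can depend on the noise.

The difficulty is that the relevant excursions have polynomially small probability. An excursion to radius $R$ crosses about $\log R$ scales. A change of covariance may alter its probability by a constant factor at each scale, and hence by a power of $R$ in total. We avoid this loss in two steps. First, a process with larger noise can imitate one with smaller noise at a cost that is paid only once per long stretch of scales. Second, by homogeneity, running a chain closer to the origin has the same effect as enlarging its noise.

Section 1 gives the assumptions and the results. Section 2 evaluates the criterion for two families of unstable fields, and Section 3 lists what is left open. The proofs are in Sections 4 and 5.

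## 1. Assumptions and statement of the results

### 1.1. The chain and its ODE

Let $\{\Phi_k\}$ be a Markov chain with kernel $P$ on a Borel set $\mathsf X\subseteq\mathbb R^d$, $d\ge2$. Write $\Delta(x)=\mathbb E_x[\Phi_1]-x$ and $\epsilon_{k+1}=\Phi_{k+1}-\Phi_k-\Delta(\Phi_k)$. Let $\mathsf S$ be the unit sphere. Fix $\beta\in[0,1)$ and a $C^2$ map $H:\mathsf S\to\mathbb R^d$, and set
$$h(x)=|x|^{-\beta}H(x/|x|),\qquad \gamma=\frac{1-\beta}2,\qquad w(x)=|x|^{1-\gamma}.$$
Near $x$, the chain needs about $|x|^{1+\beta}=w(x)^2$ steps to move a distance of order $|x|$. The fluctuation accumulated in that time is of order $w(x)$.

We call the chain *admissible* for $(H,\beta)$ if the following conditions hold for some $\varsigma>0$.

**A1.** $\Delta$ is bounded, and $\sup_x\mathbb E_x|\epsilon_1|^p<\infty$ for every $p$.

**A2.** $\Delta(x)=h(x)+O(w(x)^{-1}|x|^{-\varsigma})$ as $|x|\to\infty$.

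**A3.** $\mathrm{Cov}_x(\epsilon_1)=\Sigma(x/|x|)+O(|x|^{-\varsigma})$, where $\Sigma$ is Hölder continuous and positive definite on $\mathsf S$.

**A4.** The chain is irreducible and aperiodic, with maximal irreducibility measure $\varphi$. Bounded sets are petite. There is $r_0$ such that every ball of radius $r_0$ has positive $\varphi$-measure.

Our terminology is that of Meyn and Tweedie (1993). No transition density is assumed, and chains on $\mathbb Z^d$ are included. Conditions A1 and A2 are quantitative forms of the assumptions of FMMP in the regular case.

The ODE $\dot\mu=h(\mu)$ is *stable* if all solutions started on $\mathsf S$ enter the ball of radius $1/2$ within a bounded time. By homogeneity, this is the hypothesis of Theorem 1.8 of FMMP.

### 1.2. The growth rate of approximate solutions

Let $\psi_t$ be the flow of $F(x)=|x|H(x/|x|)$. It has the same orbits as the ODE and commutes with dilations. Put $\omega(x)=w(x)\log|x|$.

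For $R\ge e$, a *pseudo-orbit above $R$* is a sequence $y_0,\dots,y_n$ with $|y_j|\ge R$ for all $j$ and
$$|y_{j+1}-\psi_1(y_j)|\le\omega(y_j),\qquad j<n .$$
Let $\mathsf O_n(x,R)$ be the set of $(y_1,\dots,y_n)$ that form such a sequence with $y_0=x$. With $c_d$ the volume of the unit ball, set
$$Z_n(s,x,R)=\int_{\mathsf O_n(x,R)}|y_n|^s\prod_{j=0}^{n-1}\frac{dy_{j+1}}{c_d\,\omega(y_j)^d},\qquad s\ge0 .$$

**Definition 1.1.** $\Lambda(s)$ is the infimum of the numbers $\lambda$ for which there exist $A$ and $R$ such that
$$Z_n(s,x,R)\le|x|^Ae^{\lambda n}\qquad\text{for all }|x|\ge R,\ n\ge0 .$$

This definition involves only $H$ and $\beta$.

**Proposition 1.2.**

(i) *Either $\Lambda\equiv-\infty$, or $\Lambda$ is finite, nondecreasing, convex and Lipschitz, with $\Lambda(0)\le0$.*

(ii) *$\Lambda\equiv-\infty$ if and only if the ODE is stable.*

The hypothesis of FMMP is thus the extreme case of the criterion below. Call the field *neutral* if $\Lambda$ vanishes on an interval. Otherwise, define
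$$\kappa=\sup\{s\ge0:\Lambda(s)\le0\}\in[0,\infty].$$
By (i), $\Lambda<0$ on $(0,\kappa)$ and $\Lambda>0$ on $(\kappa,\infty)$.

### 1.3. Stability and rates of convergence

Let $\mathsf C$ be a closed ball centered at the origin, of radius at least $r_0$. Set
$$\tau=\inf\{k\ge1:\Phi_k\in\mathsf C\},\qquad M=\sup_{0\le k\le\tau}|\Phi_k| .$$

**Theorem 1.3.** *Let the chain be admissible for $(H,\beta)$, and let $s>0$.*

(i) *If $\Lambda(s)<0$, the chain is Harris recurrent, and there is $A$ such that*
$$\mathbb E_x\big[\tau^{s/(1+\beta)}+M^s\big]\le A(1+|x|)^A\qquad\text{for all }x\in\mathsf X .$$

(ii) *If $\Lambda(s)>0$, then $\mathbb E_\nu[\tau^{s/(1+\beta)}]=\mathbb E_\nu[M^s]=\infty$ for every probability $\nu$ equivalent to the restriction of $\varphi$ to $\mathsf C$.*

*In particular, the chain is positive Harris recurrent if $\Lambda(1+\beta)<0$, and it has no invariant probability if $\Lambda(1+\beta)>0$.*

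**Corollary 1.4.** *Assume also that the field is not neutral.*

(i) *If $0<\kappa<1+\beta$, the chain is null recurrent.*

(ii) *If $\kappa>1+\beta$, the chain has an invariant probability $\pi$. For $q\ge1$ and $q(1+\beta)\le s<\kappa$, and with $f(y)=1+|y|^{s-q(1+\beta)}$,*
$$\lim_{n\to\infty}n^{q-1}\|P^n(x,\cdot)-\pi\|_f=0\qquad\text{for all }x .$$

(iii) *If $1+\beta<\kappa<s$, then $\int|y|^{s-1-\beta}\pi(dy)=\infty$ and*
$$\limsup_{n\to\infty}n^{s/(1+\beta)-1}\|P^n(x,\cdot)-\pi\|_{\mathrm{TV}}=\infty\qquad\text{for all }x .$$

Part (ii) is the ergodic conclusion of Theorem 1.4 of FMMP, with the moment order of the noise replaced by any $s<\kappa$. Part (iii) shows that $\kappa$ cannot be increased. All admissible chains therefore have the same critical stationary moment $\kappa-1-\beta$ and the same critical rate exponent $\kappa/(1+\beta)-1$.

## 2. Evaluation of the criterion

A closed formula valid for all fields cannot be expected. Global asymptotic stability of homogeneous polynomial fields is undecidable [Shevchenko, Liu and Liu (2026)], so no algorithm can even decide whether $\Lambda\equiv-\infty$. In particular cases, however, $\kappa$ can be computed.

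Write $H(\theta)=g(\theta)\theta+v(\theta)$, with $v$ tangent to $\mathsf S$. Along $\psi_t$, the direction follows the flow of $v$, and the logarithm of the radius grows at rate $g$.

### 2.1. A volume test

**Proposition 2.1.** *Let $\mathsf R$ and $\mathsf A$ be disjoint, nonempty, compact invariant sets of $v$, such that every other orbit runs from $\mathsf R$ to $\mathsf A$. Assume that $g<0$ on $\mathsf A$, and that $g>0$ and $\operatorname{div}v>0$ on $\mathsf R$. Then the ODE is unstable, the field is not neutral, and*
$$\min_{\mathsf R}\frac{\operatorname{div}v}{g}\le\kappa\le\max_{\mathsf R}\frac{\operatorname{div}v}{g}.$$

The proof compares densities, in the spirit of the dual Lyapunov theorem of Rantzer (2001). It places no condition on the motion inside $\mathsf R$. For example, let $\mathsf R$ be an equator of $\mathsf S$ carrying any volume-preserving $C^2$ flow. If it repels at a constant rate $\lambda$ and $g=1$ on it, then $\kappa=\lambda$.

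### 2.2. A saddle connection

The next example shows why Definition 1.1 uses approximate solutions rather than exact ones.

Take $d=3$, $\lambda>0$ and $\chi>1/2$. Let $H$ be smooth and commute with the sign changes of the coordinates. In the closed positive octant, assume the following.

- The zeros of $v$ are the saddles $e_1$ and $e_2$, the sink $e_3$, and a source $o$ on the arc $e_1e_3$.
- The boundary arcs are orbits $o\to e_1\to e_2\to e_3$ and $o\to e_3$. All interior orbits run from $o$ to $e_3$.
- $g<0$ at $o$ and at $e_3$.
- In cones around $e_1$ and $e_2$, respectively,
$$F(x)=\big(x_1,(1+\lambda)x_2,(1-\chi)x_3\big),\qquad F(x)=\big((1-\chi)x_1,\,x_2,(1+\lambda)x_3\big).$$

**Proposition 2.2.** *This field is not neutral, and $\kappa=\lambda^2/(\lambda+\gamma)$.*

For $\beta=0$, every admissible chain is therefore positive recurrent if $\lambda>(1+\sqrt3)/2$, and null recurrent if $\lambda<(1+\sqrt3)/2$.

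Two noise-free exponents suggest themselves, and both are wrong. Each divergent ray, taken alone, would give the exponent $\lambda$, which is too large. On the other hand, exact solutions reach radius $R$ from a set of directions of measure at least $cR^{-\lambda^2/(\lambda+\chi)}$, and this exponent is too small. The true value reflects the fact that noise limits the time spent near the second saddle. That mechanism is familiar from small-noise theory [Kifer (1981), Stone and Holmes (1990), Bakhtin (2011)].

### 2.3. The borderline case

Let $\xi_k$ be independent standard Gaussian vectors, and consider
$$\Phi_{k+1}=\Phi_k-\frac{\Phi_k}{1+|\Phi_k|^2}+\sigma\xi_{k+1}.$$
This chain is admissible for $H=0$ and any $\beta$. By the criteria of Lamperti (1963), it is positive recurrent if $d\sigma^2<2$, and it is not if $d\sigma^2>2$. Theorem 1.3 then forces $\Lambda(1+\beta)=0$. So in this borderline case the ODE does not, in general, decide stability.

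## 3. Conclusions

For smooth fields and nondegenerate noise, positive recurrence is a property of the ODE whenever $\Lambda(1+\beta)\neq0$. Three questions are not answered here.

(i) We do not classify the case $\Lambda(1+\beta)=0$, and we do not know how large the set of neutral fields is.

(ii) When $\kappa=0$, the return time has no moment of positive order, but our estimates do not separate transience from null recurrence.

(iii) Discontinuous fields, such as those of queueing networks and of the irregular examples of FMMP, are not covered.

## 4. Proofs of the main results

### 4.1. Preliminaries

The letters $c$ and $C$ denote positive constants, which may change from line to line, and $C_p$ may also depend on $p$. We may assume that $\varsigma\le\gamma$. We write $B(z,r)$ for an open ball.

Set $\psi_t(0)=0$. Since $F$ is $C^2$ away from the origin and homogeneous of degree one, Gronwall's lemma gives $K\ge1$ such that
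$$e^{-K|t|}\le\frac{|\psi_ty|}{|y|}\le e^{K|t|},\qquad\|D\psi_t(y)\|\le e^{K|t|},\qquad\|D^2\psi_t(y)\|\le\frac{Ke^{K|t|}}{|y|},$$
$$|\psi_t(y+u)-\psi_ty-D\psi_t(y)u|\le\frac{Ke^{K|t|}|u|^2}{|y|}.\tag{1}$$
For $|u|\ge|y|/2$, (1) follows from the Lipschitz bound. Enlarge $K$ and fix $R_*$ so that consecutive points of a pseudo-orbit above $R_*$ have a norm ratio in $[e^{-K},e^K]$. In Definition 1.1 we may always increase $R$, and we take $R\ge R_*$.

Let $U_1,U_2,\dots$ be independent and uniform in the unit ball, and set
$$Y_{j+1}=\psi_1(Y_j)+\omega(Y_j)U_{j+1}.$$
Then $Z_n(s,x,R)=\mathbb E_x\big[|Y_n|^s;\ |Y_j|\ge R\text{ for all }j\le n\big]$.

**Proof of Proposition 1.2.** Part (i) follows from Hölder's inequality, from $1\le|Y_n|\le e^{Kn}|x|$, and from $Z_n(0,x,R)\le1$.

Suppose that the ODE is stable. By iteration there is an integer $m$ with $|\psi_m\theta|\le1/4$ on $\mathsf S$. For large $R$, the norm of a pseudo-orbit above $R$ is then halved every $m$ steps. Hence $Z_n=0$ for $n>C\log|x|$, and every $\lambda$ is allowed in Definition 1.1.

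Suppose that the ODE is not stable. By homogeneity and compactness there is $\theta\in\mathsf S$ with $|\psi_t\theta|\ge1$ for all $t\ge0$. Put $x_j=\psi_j(2R\theta)$, with $R$ large. If $c$ is small and $Y_j\in B(x_j,c\omega(x_j))$, then $Y_{j+1}\in B(x_{j+1},c\omega(x_{j+1}))$ with probability at least some $c'>0$ that does not depend on $R$. Thus $Z_n(0,x_0,R)\ge(c')^n$, and $\Lambda(0)>-\infty$. ∎

The fluctuations around an orbit are measured in the following norm. For $z\ne0$ and an integer $t\ge1$, set
$$\Gamma_t(z)=\sum_{j=0}^tw(\psi_jz)^2\,D\psi_{t-j}(\psi_jz)\,D\psi_{t-j}(\psi_jz)^{\mathsf T},$$
$$|u|_{t,z}=|\Gamma_t(z)^{-1/2}u|,\qquad\rho_t(z)=\frac{w(\psi_tz)^d}{\sqrt{\det\Gamma_t(z)}} .$$
The terms $j=0$ and $j=t$ give
$$|D\psi_t(z)u|_{t,z}\le\frac{|u|}{w(z)},\qquad|u|_{t,z}\le\frac{|u|}{w(\psi_tz)}.\tag{2}$$
For $\sigma>0$, homogeneity gives
$$\sigma w(z)=\sigma^\gamma w(\sigma z),\qquad|\sigma u|_{t,\sigma z}=\sigma^\gamma|u|_{t,z},\qquad\rho_t(\sigma z)=\rho_t(z).\tag{3}$$

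Finally, choose a maximal family of disjoint balls $B(z,w(z)/4)$ with $|z|\ge1$, and let $\mathcal N$ be the set of their centers. By maximality, there is a Borel partition of $\mathbb R^d$ into cells $Q(z)$, $z\in\mathcal N$, such that for large $|z|$
$$B(z,w(z)/4)\subseteq Q(z)\subseteq B(z,w(z)).$$

### 4.2. Local estimates over long blocks

In this subsection $r=|z|$ is large, $w=w(z)$, and $t$ is an integer with $1\le t\le\delta\log r$. The small constant $\delta$ is chosen in the proofs and is fixed afterwards. We write $r^{O(\delta)}$ for a factor between $r^{-C\delta}$ and $r^{C\delta}$, where $C$ does not depend on $\delta$.

With this convention, $|\psi_uz|=r^{1+O(\delta)}$ for $0\le u\le t+1$. The eigenvalues of $\Gamma_t(z)$ are $w^2r^{O(\delta)}$, and $\rho_t(z)=r^{O(\delta)}$. By (1) and (2),
$$|\psi_tx-\psi_tz|_{t,z}\le3\qquad\text{if }|x-z|\le2w.\tag{4}$$

Start the chain at $x$ with $|x-z|\le2w$. Put $a_k=|\Phi_k|^{-1-\beta}$ and $t_k=\sum_{j<k}a_j$. The *block* $(z,t)$ ends at the first time $N\ge1$ at which
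$$t_N\ge t\qquad\text{or}\qquad|\Phi_N-\psi_{t_N}z|>r^{1-\gamma/2}.$$
It is *complete* if the second inequality fails at time $N$. For $k<N$ we have $\frac12e^{-Kt}r\le|\Phi_k|\le2e^{Kt}r$. Consequently,
$$N\le1+t\,(2e^{Kt}r)^{1+\beta}=w^2r^{O(\delta)}.\tag{5}$$

**Lemma 4.1.** *If $\delta$ is small enough, the following hold for large $r$, uniformly in $z$, $t$ and $x$.*

(i) *For every $p$, $\|\max_{k\le N}|\Phi_k|\|_p\le C_pe^{Kt}r$, and*
$$\mathbb P_x\big(\text{the block is incomplete, or }|\Phi_N-\psi_tz|_{t,z}>(\log r)^{2/3}\big)\le C_pr^{-p}.$$

(ii) *For every $z'$, $\ \mathbb P_x\big(|\Phi_N-z'|\le2w(\psi_tz)\big)\le C\rho_t(z)$.*

(iii) *If $|z'-\psi_tz|_{t,z}\le1$ and $r^{-\delta}\le b\le2$, then*
$$\mathbb P_x\big(\text{the block is complete, and }|\Phi_N-z'|<b\,w(\psi_tz)\big)\ge c\,b^d\rho_t(z).$$

**Proof.** The lemma is a quantitative form of the Gaussian approximation around an ODE [Kurtz (1971)].

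*Step 1: linearization.* Let $k<N$. Since $h(\Phi_k)=a_kF(\Phi_k)$, A2 gives
$$\Phi_{k+1}=\psi_{a_k}\Phi_k+\epsilon_{k+1}+O\big(w^{-1}r^{-\varsigma+O(\delta)}\big).$$
Set $\Xi_k=\psi_{t-t_k}\Phi_k$ and $L_k=D\psi_{t-t_{k+1}}(\psi_{a_k}\Phi_k)$. The matrix $L_k$ is known at time $k$. By (1), and because $r^{-1}\le w^{-1}r^{-\varsigma}$,
$$\Xi_{k+1}-\Xi_k=L_k\epsilon_{k+1}+e_{k+1},\qquad|e_{k+1}|\le w^{-1}r^{-\varsigma+O(\delta)}\big(1+|\epsilon_{k+1}|^2\big).$$
Let $W_k=\sum_{j<k\wedge N}L_j\epsilon_{j+1}$. By A1, (5), and the inequalities of Minkowski and Burkholder,
$$\Big\|\sum_{k<N}|e_{k+1}|\Big\|_p\le C_p\,w\,r^{-\varsigma+O(\delta)},\qquad\big\|\max_k|W_k|\big\|_p\le C_p\,w\,r^{O(\delta)}.$$
Applying the Lipschitz map $\psi_{t_k-t}$ to $\Xi_k$ and to $\psi_tz$, we obtain
$$\big\|\max_{k\le N}|\Phi_k-\psi_{t_k}z|\big\|_p\le C_p\,r^{1-\gamma+O(\delta)}.$$
This gives the moment bound in (i). It also shows that the block is incomplete with probability at most $C_pr^{-p}$, for every $p$.

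On a complete block, $0\le t_N-t\le a_{N-1}$, so $|\Phi_N-\Xi_N|\le r^{O(\delta)}$. Therefore, outside an event of probability at most $C_pr^{-p}$, the block is complete and
$$|\Phi_N-\psi_tx-W_N|\le w\,r^{-\varsigma/2}.\tag{6}$$

*Step 2: the covariance.* Set
$$G(u)=w(\psi_uz)^2\,D\psi_{t-u}(\psi_uz)\,\Sigma\Big(\frac{\psi_uz}{|\psi_uz|}\Big)\,D\psi_{t-u}(\psi_uz)^{\mathsf T}.$$
For $u\in[j,j+1]$, the form $G(u)$ is comparable with the terms $j$ and $j+1$ of $\Gamma_t(z)$. Hence $\int_0^tG$ lies between $c\Gamma_t(z)$ and $C\Gamma_t(z)$.

Let $V_k$ be the predictable covariance of $W_k$. For $k<N$, we have $a_kw(\Phi_k)^2=1$ and $|\Phi_k-\psi_{t_k}z|\le r^{1-\gamma/2}$. By A3 and the bound on $D^2\psi$, it follows that
$$V_k=\int_0^{t\wedge t_k}G(u)\,du+O\big(w^2r^{-2c_0}\big),\qquad k\le N .$$
Here the error bound is deterministic, and $c_0>0$ does not depend on $\delta$ once $\delta$ is small. Put $\Gamma'=\int_0^tG+w^2r^{-c_0}I$. Then
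$$V_k\le\Gamma',\qquad c\Gamma_t(z)\le\Gamma'\le C\Gamma_t(z),$$
and $\|\Gamma'-V_N\|\le2w^2r^{-c_0}$ on a complete block.

*Step 3: the tail.* Each coordinate of $\Gamma'^{-1/2}W_k$ is a martingale with predictable variation at most 1. Truncate the $\epsilon_{k+1}$ at $r^{1/8}$ and recenter them. By A1, this changes the martingale by at most 1, outside an event of probability at most $C_pr^{-p}$. It does not increase the predictable variation. Since $w\ge r^{1/2}$, the new increments are at most $r^{-1/4}$.

By Lemma A.2, a deviation of size $c(\log r)^{2/3}$ has probability at most $2\exp(-c'(\log r)^{4/3})$. Together with (4) and (6), this completes the proof of (i).

*Step 4: Lindeberg's replacement.* Let $f$ satisfy $\|D^if\|_\infty\le C\varrho^{-i}$ for $0\le i\le3$, where $\varrho=w\,r^{O(\delta)}$. With $\xi$ a standard Gaussian vector, define
$$f_k(y)=\mathbb E_\xi\,f\big(\psi_tx+y+(\Gamma'-V_k)^{1/2}\xi\big).$$
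The matrix $V_{k+1}$ is known at time $k$. Both $f_k(W_k)$ and the conditional mean of $f_{k+1}(W_{k+1})$ are averages of $f_{k+1}(W_k+\cdot)$ under centered laws with covariance $V_{k+1}-V_k$. By Taylor's formula they differ by at most $\varrho^{-3}r^{O(\delta)}$.

Sum over $k<N$ using (5). Then use (6) and the bound on $\Gamma'-V_N$. The result is
$$\big|\mathbb E_xf(\Phi_N)-\mathbb Ef(\psi_tx+\Gamma'^{1/2}\xi)\big|\le r^{-c_1+O(\delta)},\tag{7}$$
with $c_1>0$ independent of $\delta$. For small $\delta$, the right side is negligible compared with $b^d\rho_t(z)=r^{O(\delta)}$.

The Gaussian density in (7) is at most $C/\sqrt{\det\Gamma_t(z)}$ everywhere. By (2) and (4), it is at least $c/\sqrt{\det\Gamma_t(z)}$ on the ball in (iii). Taking for $f$ a smooth majorant or minorant of the indicator of the ball proves (ii) and (iii). ∎

**Lemma 4.2.** *If $\delta$ is small enough, the following hold for large $r$ and $|y-z|\le w$, with $Y_0=y$.*

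(i) *Surely, $|Y_j|\ge\frac12e^{-Kt}r$ for $j\le t$, and $|Y_t-\psi_tz|_{t,z}\le C(\log r)^2$.*

(ii) *For every $z'$, $\ \mathbb P_y\big(|Y_t-z'|\le2w(\psi_tz)\big)\le C\rho_t(z)$.*

(iii) *If $|z'-\psi_tz|_{t,z}\le(\log r)^{3/4}$, then*
$$\mathbb P_y\big(|Y_t-z'|<w(\psi_tz)/8\big)\ge c(\log r)^{-d}\rho_t(z).$$

**Proof.** By induction, $|Y_j-\psi_jz|\le w\,r^{O(\delta)}$ for $j\le t$. Linearize each step by (1), and replace $\omega(Y_j)$ by $\omega(\psi_jz)$. This gives
$$Y_t=\psi_tz+D\psi_t(z)(y-z)+S+O\big(w\,r^{-\gamma+O(\delta)}\big),$$
where
$$S=\sum_{j=1}^t\omega(\psi_{j-1}z)\,D\psi_{t-j}(\psi_jz)\,U_j .$$
Each summand has $|\cdot|_{t,z}$-norm at most $C\log r$, which proves (i).

The vector $S$ is centered and has a log-concave density. Its covariance lies between two constant multiples of $(\log r)^2\Gamma_t(z)$. By Lemma A.3, its density is at most
$$C(\log r)^{-d}\big/\sqrt{\det\Gamma_t(z)}$$
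everywhere, and at least a constant multiple of this quantity on $\{|u|_{t,z}\le c\log r\}$. The error term is negligible compared with $w(\psi_tz)$, so (ii) and (iii) follow from (2). ∎

In what follows, Lemma 4.1(ii) and Lemma 4.2(ii)–(iii) are applied to cells $Q(z')$. This is legitimate because $|z'-\psi_tz|_{t,z}=r^{o(1)}$ in each case, so that $w(z')/w(\psi_tz)\to1$.

### 4.3. Proof of Theorem 1.3(i)

By Proposition 1.2, there are $s'>s$, $\lambda>0$, $A$ and $R$ such that
$$Z_n(s',x,R)\le|x|^Ae^{-3\lambda n}.$$
Let $t(z)=\lfloor(\log|z|)^{1/2}\rfloor$, and let $R_0$ be large.

We sample the chain at state-dependent times. Set $X_0=\Phi_0$. If $X_j\in Q(z_j)$, run the block $(z_j,t(z_j))$, and call its length $N_j$ and its endpoint $X_{j+1}$. Put $T_j=\sum_{i<j}t(z_i)$. Stop at the first index $J$ with $|X_J|\le R_0$. A block is *regular* if the event in Lemma 4.1(i) does not occur.

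*Regular blocks.* A regular block leads from $Q(z)$ to a cell $Q(z')$ with
$$|z'-\psi_{t(z)}z|_{t(z),z}\le(\log|z|)^{3/4}.$$
For such a pair, and for any $x,y\in Q(z)$, Lemma 4.1(ii) and Lemma 4.2(iii) give
$$\mathbb P_x\big(X_1\in Q(z')\big)\le C(\log|z|)^d\,\mathbb P_y\big(Y_{t(z)}\in Q(z')\big)\le e^{\lambda t(z)}\,\mathbb P_y\big(Y_{t(z)}\in Q(z')\big).\tag{8}$$
The last inequality holds for large $R_0$. By Lemma 4.2(i), the process $Y$ stays above $R$ during the block.

Multiply (8) along a sequence of cells $z_0,\dots,z_j$. For a given $n$, a path of $Y$ is compatible with at most one such sequence having $T_j=n$. Therefore
$$\sum_{j\ge0}\mathbb E_x\big[e^{\lambda T_j}|X_j|^{s'};\ j<J,\ \text{blocks }0,\dots,j-1\text{ regular}\big]\le C\sum_{n\ge0}e^{2\lambda n}Z_n(s',x,R)\le C_1|x|^A.\tag{9}$$
The constant $C_1$ does not change when $R_0$ is increased.

*Irregular blocks.* By Lemma 4.1(i) and the Cauchy–Schwarz inequality, we can increase $R_0$ so that, for $x\in Q(z)$ with $|x|>R_0$,
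$$2C_1e^{\lambda t(z)}\,\mathbb E_x\big[|X_1|^A;\ \text{the block is irregular}\big]\le|x|^{s'}.\tag{10}$$
Let $\Theta_m(x)=\mathbb E_x\sum_{j<J\wedge m}e^{\lambda T_j}|X_j|^{s'}$. Suppose that $\Theta_{m-1}\le2C_1|\cdot|^A$, and split the sum defining $\Theta_m$ at the first irregular block. The earlier terms are bounded by the left side of (9). By the strong Markov property and (10), so are the later terms. Thus $\Theta_m\le2C_1|\cdot|^A$, and by induction
$$\mathbb E_x\sum_{j<J}e^{\lambda T_j}|X_j|^{s'}\le2C_1|x|^A.\tag{11}$$
In particular, $J<\infty$ almost surely.

*Moments.* Put $q=s/(1+\beta)$, and note that $e^{Kt(z)}=|z|^{o(1)}$. By (5), $N_j^q\le C|X_j|^{s'}$. By Lemma 4.1(i), the maximum of $|\Phi_k|^s$ over block $j$ has conditional mean at most $C|X_j|^{s'}$. Moreover, $T_j\ge j$ and
$$\Big(\sum_jN_j\Big)^q\le C\sum_je^{\lambda j}N_j^q .$$
So (11) gives the required moment bounds up to the first visit to $\mathsf B=\{|y|\le R_0\}$.

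It remains to pass from $\mathsf B$ to $\mathsf C$. Since $\mathsf B$ is petite and $\varphi(\mathsf C)>0$, there are $m$ and $c$ such that $\mathbb P_x(\tau\le m)\ge c$ on $\mathsf B$. Cut the path into cycles, each consisting of $m$ steps followed by the time needed to be in $\mathsf B$ again.

By A1 and the bounds just proved, the length and the maximum of a cycle have moments of orders $q$ and $s$, uniformly over its starting point. The probability that $\tau$ has not occurred after $i$ cycles is at most $(1-c)^i$. Sum over the cycles, using subadditivity for exponents below one and Minkowski's inequality otherwise. This proves the bound in (i). The petite set $\mathsf C$ is reached almost surely from every point, so the chain is Harris recurrent. ∎

### 4.4. Proof of Theorem 1.3(ii)

Fix $\lambda$ with $0<\lambda<\Lambda(s)$.

*Step 1: the starting law.* Set
$$\nu'=\sum_{k\ge1}2^{-k}\,\mathbb P_\nu(\Phi_k\in\cdot\,,\ k<\tau).$$
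Then $\mathbb E_\nu[M^s]\ge\mathbb E_{\nu'}[M^s]$. Every ball of radius $r_0$ disjoint from $\mathsf C$ has positive $\nu'$-measure. To see this, decompose a path to the ball at its last visit to $\mathsf C$, and use $\nu P^i\ll\varphi$.

Fix $R_1$ so large that, for $|z|\ge R_1$, Lemma 4.1 applies with $t=1$, complete blocks avoid $\mathsf C$, and $w(z)\ge3r_0$. A finite covering gives
$$\nu'\big(B(z,w(z))\big)\ge c\qquad\text{for }R_1\le|z|\le e^KR_1.\tag{12}$$

*Step 2: the choice of a scale.* For every $A$ there are $x$ and $n$ with $Z_n(s,x,R_*)>|x|^Ae^{\lambda n}$. On the other hand, $Z_n\le|x|^se^{sKn}$. Letting $A\to\infty$, we obtain arbitrarily large $n$ and points $x=x(n)$ such that
$$\log|x|=o(n),\qquad Z_n(s,x,R_*)\ge e^{\lambda n}.$$

Fix $0<\eta<\min\{\delta/2,\ 1/5,\ \lambda/(2s)\}$. Below, $c$ and $C$ do not depend on $\eta$, and $n$ is large in terms of $\eta$. Put $I=\lceil1/\eta\rceil$ and
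$$L_i=\eta^{I+1-i}\,n,\qquad0\le i\le I .$$

The paths with $|Y_n|^s\ge e^{\lambda n}/2$ carry at least half of $Z_n$. Such a path starts below radius $e^{L_0}$ and ends above $e^{L_I}$. Let $n_i$ be the first time from which it remains above $e^{L_i}$. Since $n_0\le\dots\le n_I\le n$, there is $i<I$ with $n_{i+1}-n_i\le\eta n$.

The triple $(i,n_i,n_{i+1})$ takes at most $I(n+1)^2$ values. Choose the value with the largest contribution, and apply the Markov property at time $n_{i+1}$. Write $L=L_{i+1}$, so that $L_i=\eta L$. We obtain a pseudo-orbit $y_0,\dots,y_m$ and a time $n'\le n$ such that
$$m\le\eta n,\qquad|y_0|\le e^{\eta L+K},\qquad|y_j|>e^{\eta L}\ \text{ for all }j,$$
$$\mathbb E_{y_m}\big[|Y_{n'}|^s;\ |Y_j|>e^L\text{ for all }j\le n'\big]\ge\frac{e^{\lambda n}}{2I(n+1)^2}.\tag{13}$$

Let $t=\lfloor\delta L/2\rfloor$ and $\ell=\lfloor n'/t\rfloor$. Since $t\le\eta n$, replacing $n'$ by $\ell t$ in (13) costs a factor of at most $e^{sK\eta n}$. Let $Q(z_0)$ be the cell containing $y_m$. Call a sequence $z_1,\dots,z_\ell$ in $\mathcal N$ *allowed* if
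$$e^{L-1}\le|z_j|\le e^{Cn},\qquad|z_{j+1}-\psi_tz_j|_{t,z_j}\le Cn^2 .$$
By Lemma 4.2(i), the cells occupied at times $t,2t,\dots,\ell t$ by the paths in (13) form an allowed sequence. Lemma 4.2(ii) then gives
$$C^{\ell}\sum_{\text{allowed}}|z_\ell|^s\prod_{j<\ell}\rho_t(z_j)\ge e^{(\lambda-C\eta)n}.\tag{14}$$

*Step 3: imitation at a smaller radius.* Set
$$\sigma=R_1e^{-\eta L},\qquad\alpha=\sigma^{-\gamma}.$$
Then $\alpha\le e^{\eta L}$. Since $L\ge\eta^In$, the number $\alpha$ is also exponentially large in $n$. By (3), dilation by $\sigma$ divides the norms $|\cdot|_{t,z}$ by $\alpha$. The errors of the pseudo-orbit and of the allowed sequences are polynomial in $n$ in these norms. Hence
$$|\sigma y_{j+1}-\psi_1(\sigma y_j)|_{1,\sigma y_j}\le1,\qquad|\sigma z_{j+1}-\psi_t(\sigma z_j)|_{t,\sigma z_j}\le1.\tag{15}$$

The chain first follows the points $\sigma y_j$, all of which have norm at least $R_1$. By (12), it starts in $B(\sigma y_0,w(\sigma y_0))$ with $\nu'$-mass at least $c$. By (15) and Lemma 4.1(iii) with $t=1$, it passes from $B(\sigma y_j,w(\sigma y_j))$ to $B(\sigma y_{j+1},w(\sigma y_{j+1}))$ in a complete block with probability at least $c$. So, with mass at least $c^{m+1}\ge e^{-C\eta n}$, it arrives within $2w(\sigma z_0)$ of $\sigma z_0$ before time $\tau$.

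The chain next follows an allowed sequence, using the blocks $(\sigma z_j,t)$. The target of block $j$ is the ball
$$\sigma B\big(z_{j+1},w(z_{j+1})/4\big)=B\big(\sigma z_{j+1},\,w(\sigma z_{j+1})/(4\alpha)\big).$$
We have $\log|\sigma z_j|\ge3L/4$. Consequently $t\le\delta\log|\sigma z_j|$ and $(8\alpha)^{-1}\ge|\sigma z_j|^{-\delta}$. By (15), Lemma 4.1(iii) and (3), the block is complete and hits its target with probability at least $c\,\alpha^{-d}\rho_t(z_j)$.

The targets attached to distinct points of $\mathcal N$ are disjoint, so distinct allowed sequences give disjoint events. On each of them, $M\ge\sigma|z_\ell|/2$. Therefore
$$\mathbb E_{\nu'}[M^s]\ge e^{-C\eta n}(\sigma/2)^s\,(c\,\alpha^{-d})^\ell\sum_{\text{allowed}}|z_\ell|^s\prod_{j<\ell}\rho_t(z_j).$$
The number of blocks satisfies $\ell\le3n/(\delta L)$, so that $(C\alpha^d)^\ell\le e^{C\eta n}$. Also $\sigma\ge e^{-\eta n}$. By (14),
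$$\mathbb E_{\nu'}[M^s]\ge e^{(\lambda-C\eta)n}.$$
Choose $\eta$ with $C\eta<\lambda$, and let $n\to\infty$. This proves that $\mathbb E_\nu[M^s]=\infty$.

*Step 4: the return time.* By Lemma A.1, a chain started outside $B(0,2R)$ remains outside $B(0,R)$ for $cR^{1+\beta}$ steps with probability at least $1/2$. So, for large $R$,
$$\mathbb P_\nu\big(\#\{k<\tau:|\Phi_k|\ge R\}\ge cR^{1+\beta}\big)\ge\tfrac12\,\mathbb P_\nu(M>2R).\tag{16}$$
Hence $\mathbb E_\nu[\tau^{s/(1+\beta)}]=\infty$, which proves (ii).

Now take $s=1+\beta$. If $\Lambda(s)<0$, then $\sup_{\mathsf C}\mathbb E_x[\tau]<\infty$, and the chain is positive Harris recurrent. Conversely, an invariant probability $\pi$ is equivalent to $\varphi$ and satisfies Kac's formula
$$\pi(\cdot)=\int_{\mathsf C}\pi(dx)\,\mathbb E_x\sum_{k<\tau}\mathbf 1\{\Phi_k\in\cdot\}.\tag{17}$$
Its total mass would be infinite if $\Lambda(s)>0$. See Meyn and Tweedie (1993), Chapter 10, for these facts. ∎

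### 4.5. Proof of Corollary 1.4

Part (i) is immediate from Theorem 1.3. For (ii), Young's inequality gives
$$\sum_{k<\tau}(k+1)^{q-1}f(\Phi_k)\le C\big(1+\tau^{s/(1+\beta)}+M^s\big).$$
The mean of the right side is finite for every $x$ and bounded on the petite set $\mathsf C$. By Theorem 2.1 of Tuominen and Tweedie (1994), this implies the stated convergence.

For (iii), choose $\kappa<s_1<s_2<s$, and let $\nu$ be $\pi$ conditioned on $\mathsf C$. By (16) and (17),
$$\pi(|y|\ge R)\ge cR^{1+\beta}\,\mathbb P_\nu(M>2R).$$
Since $\mathbb E_\nu[M^{s_1}]=\infty$, we obtain $\int|y|^{s_1-1-\beta}\pi(dy)=\infty$. In particular, $\pi(|y|\ge R)\ge R^{1+\beta-s_2}$ for arbitrarily large $R$.

For such $R$, take $n=\lfloor R^{(1+\beta)(1-\eta)}\rfloor$. By Lemma A.1, $P^n(x,\{|y|\ge R\})=O(R^{-p})$ for every $p$. Hence $\|P^n(x,\cdot)-\pi\|_{\mathrm{TV}}\ge\frac12R^{1+\beta-s_2}$, and the claim follows when $\eta$ is small. ∎

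## 5. Proofs for Section 2

We use a standard consequence of the existence of a Lyapunov function for a Morse decomposition [Conley (1978)]. Let $\mathsf M_0,\dots,\mathsf M_k$ be disjoint compact invariant sets of $v$, such that every other orbit runs from some $\mathsf M_i$ to some $\mathsf M_j$ with $j>i$. Let $\mathsf U_i$ be a conical neighborhood of $\mathsf M_i$. Then, for large $R$, every pseudo-orbit above $R$ consists of one stretch in each of $\mathsf U_0,\dots,\mathsf U_k$, in this order, and of a bounded number of other points. Stretches may be empty.

The fact applies because the directions of a pseudo-orbit follow the time-one map of $v$ with errors that vanish as $R\to\infty$.

### 5.1. Proof of Proposition 2.1

Solutions with direction in $\mathsf R$ diverge, so the ODE is unstable.

Since $\operatorname{div}F=d\,g+\operatorname{div}v$, the map $\psi_1$ sends the density $|y|^{-d-s}$ to
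$$|y|^{-d-s}\exp\int_0^1(sg-\operatorname{div}v)\,du,\tag{18}$$
where the integral is taken along the orbit that ends at $y$. One step of $Y$ has the same effect, up to a factor that tends to 1 as $|y|\to\infty$. Indeed, the noise averages over a ball whose radius is $o(|y|)$ and is asymptotically constant over the possible predecessors of $y$.

Let $s<s'<\min_{\mathsf R}(\operatorname{div}v/g)$. On a narrow cone around $\mathsf R$, the factor in (18) for the exponent $s'$ is at most $e^{-2c}$. The density of $Y_1$ is at most $C|x|^{d+s'}|y|^{-d-s'}$. Hence the paths that remain in this cone and above $R$ for $\ell\ge1$ steps have density at most $C|x|^{d+s'}e^{-c\ell}|y|^{-d-s'}$. They contribute at most $C|x|^{d+s'}e^{-c\ell}$ to $\mathbb E_x|Y_\ell|^s$. In the following stretch, near $\mathsf A$, the norm decreases geometrically. Thus $\Lambda(s)<0$ for $s>0$, and the field is not neutral.

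Let $s>\max_{\mathsf R}(\operatorname{div}v/g)$. Choose a narrow open cone $\mathsf U$ around $\mathsf R$ such that $\psi_{-1}$ maps the closure of $\mathsf U\cap\mathsf S$ into $\mathsf U$. On $\mathsf U$, the factor in (18) exceeds $e^c$, and each step multiplies the norm by at least $e^c$.

Start $Y$ from the density $|y|^{-d-s}$ on $\mathsf U\cap\{R\le|y|\le e^KR\}$, and kill it below $R$. Let $G$ be the sum over $n$ of its densities at time $n$. Induction on the radius gives $G(y)\ge|y|^{-d-s}$ on $\mathsf U\cap\{|y|\ge R\}$. So $\int|y|^sG(y)\,dy=\infty$ for every large $R$, which excludes $\Lambda(s)<0$. ∎

### 5.2. Proof of Proposition 2.2

Let $\mathsf U_0,\dots,\mathsf U_3$ be narrow cones around the sources, $\pm e_1$, $\pm e_2$ and $\pm e_3$. Given $\eta>0$, we choose them and $R$ so that the following hold.

- A step from $\mathsf U_0$ or $\mathsf U_3$ multiplies the norm by at most $e^{-c}$.
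- A step from $\mathsf U_1$ or $\mathsf U_2$ multiplies the norm by at most $e^{1+\eta}$, and $\psi_1$ is linear on each component of these cones.
- $\omega$ is $\eta$-Lipschitz above $R$.

Coordinates are written as superscripts.

*The time spent near a saddle.* We claim that for $i=1,2$,
$$\mathbb P_y\big(Y_j\in\mathsf U_i\text{ and }|Y_j|\ge R\text{ for all }j\le\ell\big)\le C|y|^\gamma e^{-(\lambda-C\eta)\ell}.\tag{19}$$
Take $i=1$, and fix all the noise except $U_1^{(2)}$. Compare two values of $U_1^{(2)}$ that both produce the event. The difference of the two paths starts along $e_2$. At each step it is multiplied by $\operatorname{diag}(e,e^{1+\lambda},e^{1-\chi})$, up to a relative error $\eta$. Its second coordinate therefore remains the largest, and grows at each step by a factor of at least $e^{1+\lambda-C\eta}$.

At time $\ell$, the difference is at most $2|y|e^{(1+\eta)\ell}$. So the two values differ by at most $C|y|e^{-(\lambda-C\eta)\ell}/\omega(y)$. Since $U_1$ has a bounded density, (19) follows. The case $i=2$ is the same.

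*Lower bound on $\kappa$.* Let $0<s<\lambda^2/(\lambda+\gamma)$. Choose $\vartheta\in(s/\lambda,1)$ with $s+\vartheta\gamma<\lambda$. Fix the positions of the four stretches, with lengths $\ell_0,\dots,\ell_3$. There are polynomially many choices in $n$.

Stretch 1 starts at radius at most $C|x|$, and stretch 2 at radius at most $C|x|e^{(1+\eta)\ell_1}$. Apply (19) to stretch 1. To stretch 2, apply (19) with its right side raised to the power $\vartheta$, which is allowed because the left side is at most 1. The contribution to $Z_n(s,x,R)$ is then at most
$$C|x|^{s+2}\exp\big\{-cs(\ell_0+\ell_3)+(s+\vartheta\gamma-\lambda+C\eta)\,\ell_1+(s-\vartheta\lambda+C\eta)\,\ell_2\big\}.$$
For small $\eta$, all the coefficients are negative. Hence $\Lambda(s)<0$.

*Upper bound on $\kappa$.* Fix a small $b>0$, and let $\mathsf V=\{|y^{(2)}|\le by^{(1)},\ |y^{(3)}|\le by^{(1)}\}$. Start at $(r,z,0)$, where $r$ is large and $z$ is uniform on $[-br,br]$. While the path is in $\mathsf V$, we have $Y_j^{(1)}\asymp re^j$. We also have $|Y_j^{(3)}|\le C\omega(Y_j)$, because $1-\chi<1-\gamma$.

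Fix the noise. The values of $z$ that lead to an exit with $y^{(2)}>0$, and those that lead to an exit with $y^{(2)}<0$, form two disjoint, nonempty, relatively open sets. So some value $z_*$ leads to no exit. Its path satisfies $|Y_j^{(2)}|\le bY_j^{(1)}/2$, since a larger ratio would grow geometrically.

Differences of paths grow at each step by a factor of at most $e^{1+\lambda}+\eta$. Thus every $z$ within $cre^{-(\lambda+\eta)\ell}$ of $z_*$ gives a path that stays in $\mathsf V$ for $\ell$ steps. This event therefore has probability at least $ce^{-(\lambda+\eta)\ell}$.

By (19), the path leaves $\mathsf V$ almost surely. On the above event it does so at a radius $\varrho\ge ce^\ell$. It then follows the connection, and reaches a narrow cone around $\pm e_2$ in a bounded number of steps. Since the plane $y^{(3)}=0$ is invariant, it arrives with $|Y^{(3)}|\le C\omega(Y)$.

After $j$ more steps, the radius is of order $\varrho e^j$, and
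$$|Y^{(3)}|/|Y|\le Ce^{\lambda j}\varrho^{-\gamma}\log\varrho .$$
The path therefore stays in this cone until its radius exceeds $c\,\varrho^{1+\gamma/\lambda}(\log\varrho)^{-1/\lambda}$.

If $\Lambda(s)<0$, then $\sum_nZ_n(s,x,R)$ is bounded over these starting points, so the maximal radius reached has a finite moment of order $s$. This requires $s(1+\gamma/\lambda)\le\lambda+\eta$. Letting $\eta\to0$ gives $\kappa\le\lambda^2/(\lambda+\gamma)$. ∎

For exact solutions, the ratio $|y^{(3)}|/|y|$ on leaving $\mathsf V$ is $O(\varrho^{-\chi})$. The same computation then gives the exponent $\lambda^2/(\lambda+\chi)$ mentioned in Section 2.2.

## Appendix: Technical lemmas

**Lemma A.1.** *Under A1 and A2, for all $p$, $x$ and $n\ge1$,*
$$\big\|\max_{k\le n}|\Phi_k-x|\big\|_p\le C_p\,n^{1/(1+\beta)}.$$

**Proof.** We argue as in Lemma 4.5 of FMMP. Let $\varrho=n^{1/(1+\beta)}$. Outside $B(0,\varrho)$, the drift accumulated in $n$ steps is at most $Cn\varrho^{-\beta}=C\varrho$. Split the path at its first and last visits to this ball. This gives
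$$\max_{k\le n}|\Phi_k-x|\le C\varrho+C\max_{k\le n}\Big|\sum_{j\le k}\epsilon_j\Big| .$$
By Burkholder's inequality, the last maximum has $L^p$ norm at most $C_p\sqrt n\le C_p\varrho$. ∎

**Lemma A.2** [Freedman (1975)]. *Let a real martingale start at 0, with increments bounded by $b$ and predictable variation at most 1. Its absolute value ever reaches $y$ with probability at most $2\exp\{-y^2/(2+2by)\}$.*

**Lemma A.3** [Lovász and Vempala (2007), Theorem 5.14]. *Let $f$ be a log-concave probability density on $\mathbb R^d$, with mean zero and identity covariance. Then $f\le C$ everywhere and $f\ge c$ on $\{|u|\le1/9\}$, where $c$ and $C$ depend only on $d$.*
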